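\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hb}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\es}{\emptyset}
\newcommand{\pl}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\Lov}{\operatorname{B}_{lov}(|\A|)}

\title{A short proof of stability for vertex isoperimetry in the cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Keevash and Long proved that a subset of the cube that nearly attains the Lov\'asz form of Harper's vertex isoperimetric inequality is close to a generalised Hamming ball. We give a short proof of their theorem, with a better constant. We quote only Harper's theorem and Lov\'asz's bound on shadows. A parity check coordinate makes the two kinds of generalised Hamming ball isomorphic, and no preliminary stability theorem is needed.
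\end{abstract}

\section{Introduction}

The vertex isoperimetric problem in a graph asks how few neighbours a set of a given size can have. For the cube $Q_n$, whose vertices we view as the subsets of $[n]$, it was solved by Harper \cite{Harper}. Write $\pl_v(\A)$ for the set of vertices outside $\A$ with a neighbour in $\A$, and let $N(\A)=\A\cup\pl_v(\A)$. In the \emph{simplicial order}, $A<B$ if $|A|>|B|$, or if $|A|=|B|$ and $\max(A\triangle B)\in B$. Let $\I_m$ be its initial segment of size $m$. Then $N(\I_m)$ is again an initial segment, and Harper's theorem says that $|N(\A)|\ge|N(\I_{|\A|})|$ for every family $\A$.

The exact bound is awkward to compute with, but it has a smooth relaxation. The \emph{shadow} $\pl\Lc$ of a family $\Lc$ of $j$-sets is the family of $(j-1)$-sets contained in a member of $\Lc$. Lov\'asz \cite{Lovasz} showed that if $|\Lc|=\binom xj$ with $x\ge j$ real then $|\pl\Lc|\ge\binom x{j-1}$. Together with Harper's theorem, this shows that if $|\A|=\binom n{\ge k+1}+\binom xk$ with $k\le x\le n$ then
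\begin{equation}\label{lov}
|\pl_v(\A)|\ge\Lov:=\tbinom nk-\tbinom xk+\tbinom x{k-1}.
\end{equation}
When $x=s$ is an integer, equality holds for both of the families
\begin{equation}\label{balls}
\tbinom{[n]}{\ge k+1}\cup\tbinom{[s]}k
\qquad\text{and}\qquad
\tbinom{[n]}{\ge k+1}\cup\tbinom{[s-1]}k\cup\tbinom{[s-1]}{k-1}.
\end{equation}
Their images under automorphisms of $Q_n$ are called \emph{generalised Hamming balls}. For $s=n$ they are ordinary Hamming balls.

R\"aty \cite{Raty} classified the families for which Harper's bound is attained by both the family and its complement. Przykucki and Roberts \cite{PR} proved a stability result for balls of small radius. For general sizes, stability is the main theorem of Keevash and Long \cite[Theorem 1.3]{KL}, and it is this theorem that we reprove. Let $\J_{m,D,E}=\I_{m-D}\cup(\I_{m+E}\sm\I_m)$.

\begin{thm}\label{main}
Let $\delta\in(0,1)$ and $c=10^{-3}\delta$. Suppose that $\A\sub\{0,1\}^n$ has size $\binom n{\ge k+1}+\binom xk$, where $2\le k\le x\le n$, and that
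\[ |\pl_v(\A)|\le\Lov+\tfrac{ck(x-k)}{x^3}\tbinom x{k-1}. \]
Then some generalised Hamming ball $\G$ satisfies $|\A\triangle\G|\le\delta\binom{x-3}{k-2}$. Moreover, $|\pl_v(\A)|\ge|\pl_v(\J_{m,D,E})|$, where $m=|\G|$, $D=|\G\sm\A|$ and $E=|\A\sm\G|$.
\end{thm}

The constant in \cite{KL} is $c=10^{-10}\delta$. We deduce Theorem \ref{main} from the next statement, in which the curve \eqref{lov} is replaced by a straight line. Let $\G_s$ denote the first family in \eqref{balls}.

\begin{thm}\label{linear}
Let $2\le k\le s\le n$ be integers, and put $Y=\binom{s-1}{k-1}$, $u=s-k+1$ and $\la=\frac{k-1}u$. Let $0\le\eps\le\frac{(k-1)uY}{50s^2}$ and $|e|\le Y/2$. If $\A\sub\{0,1\}^n$ satisfies
\begin{equation}\label{adm}
|\A|=|\G_s|+e\qquad\text{and}\qquad|N(\A)|\le|N(\G_s)|+\la e+\eps/u,
\end{equation}
then $|\A\triangle\G|\le2\eps$ for some generalised Hamming ball $\G$ of size $|\G_s|$. When $s=n$, the upper bound on $\eps$ may be relaxed to $\eps<Y/16$.
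\end{thm}

\noindent\textbf{Remark.} Take $s=n$, $e=0$ and $\eps=cY$ with $c<1/16$. We find that a family of size $\binom n{\ge k}$ with vertex boundary at most $(1+\frac cn)\binom n{k-1}$ is within distance $2c\binom{n-1}{k-1}$ of a Hamming ball. So the stability theorem for ball-sized sets \cite[Theorem 1.1]{KL} is a special case.

\medskip

We keep the basic strategy of Keevash and Long. The family is compressed to an initial segment, the compressions are undone one at a time, and after each step the submodularity of $|N(\cdot)|$ turns a rough approximation into an accurate one. In \cite{KL} this is carried out three times: for shadows, for ball-sized sets, and in general. The last of these involves a long case analysis, because one kind of generalised ball can turn into the other. Three changes allow us to run the argument once.

First, we append a parity check coordinate. The problem then acquires extra symmetries, under which the two families in \eqref{balls} are equivalent, and any family can be made into an upset using reflections alone. Secondly, we compress upsets along a minimal set of coordinates. A fibre can then change in only one way, and the changed fibres are easy to count. Thirdly, the linear form \eqref{adm} removes the real parameter $x$ at the outset.

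These devices have earlier sources. Isoperimetry in a parity class of the cube was studied by K\"orner and Wei \cite{KW} and by Tiersma \cite{Tiersma}, and a coordinate-deleting projection also appears in R\"aty's description of extremal sets. Compression by a reflection is the classical polarisation (see \cite{BT}). The description of the fibres in Lemma \ref{compress} comes from Kleitman's proof of Harper's theorem \cite{Kleitman} (see also \cite{Leader}). The concavity in Lemma \ref{est}, the first step of Lemma \ref{round}, and the uses of submodularity in Lemmas \ref{local} and \ref{core} are adapted from \cite{KL}. All of these are proved here.

Section 2 contains the numerical estimates, including the passage from \eqref{lov} to \eqref{adm}. Both theorems are proved in Section 3, and Section 4 has some final comments.

\medskip

\noindent\textbf{Notation.} We write $\Hb=\binom{[n]}{\ge k+1}$ and $\G_S=\Hb\cup\binom Sk$, so that $\G_s=\G_{[s]}$. We abbreviate $A\cup\{i\}$ to $A+i$ and $A\sm\{i\}$ to $A-i$, and let $\Lc+i=\{A+i:A\in\Lc\}$. An \emph{upset} is a family closed under taking supersets.

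\section{Estimates}

Fix an integer $k\ge2$. For real $x>k-1$ put
\[ Y_x=\tbinom{x-1}{k-1},\qquad u_x=x-k+1,\qquad\la_x=\tfrac{k-1}{u_x}, \]
and note that $Y_x=\frac kx\binom xk$, $\la_xY_x=\binom{x-1}{k-2}$ and $\binom x{k-1}=xY_x/u_x$. For $j\ge1$ define $f_j$ on $[0,\infty)$ by $f_j(0)=0$ and $f_j(\binom xj)=\binom x{j-1}$ for $x>j-1$. Lov\'asz's bound then reads $|\pl\Lc|\ge f_j(|\Lc|)$. We begin with the properties of these functions that we need.

\begin{lem}\label{est}
Every $f_j$ is concave, and the following hold.
\begin{enumerate}[(i)]
\item If $x>k-1$ then $\frac{k-1}{u_x+1/2}\le f_k'(\binom xk)\le\la_x$.
\item If $x\ge k$ and $0\le d<Y_x$ then $f_k(\binom xk-d)\ge\binom x{k-1}-\la_xd$.
\item If $x\ge k$ and $0\le d\le Y_x$ then $f_{k-1}(d)\ge\la_xd+d(1-d/Y_x)/u_x$, with equality at $d=Y_x$.
\item If $k\le s\le r$ and $0\le d\le Y_r$ then
\[ f_{k-1}(d)-\la_rd\ge\big(\la_s-\la_r+\tfrac1{2u_s}\big)\min(d,Y_s/2)\,(1-d/Y_r). \]
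\end{enumerate}
\end{lem}

\begin{proof}
Differentiating the identity $k\binom xk=u_x\binom x{k-1}$ gives
\[ f_k'\big(\tbinom xk\big)=\frac k{u_x+1/g},\qquad\text{where }g=\sum_{i=1}^{k-1}\frac1{u_x+i}. \]
This decreases with $x$. So $f_k$ is concave for each $k\ge2$ (the value $f_k(0)$ lies below the limit $1$), and $f_1$ is clearly concave. Part (i) follows from $\frac{k-1}{u_x+k/2}\le g\le\frac{k-1}{u_x}$, where the first inequality holds by the convexity of $1/t$. Part (ii) follows from concavity, because the two sides agree at $d=0$ and in the limit $d\uparrow Y_x$.

For (iii), suppose $d>0$ and write $d=\binom{v+k-2}{k-1}$ with $0<v\le u_x$. Then
\[ \frac d{Y_x}=\prod_{i=0}^{k-2}\frac{v+i}{u_x+i}\ge\Big(\frac v{u_x}\Big)^{k-1}\ge1-(k-1)\Big(1-\frac v{u_x}\Big). \]
Hence $f_{k-1}(d)=\la_xd\cdot\frac{u_x}v\ge\la_xd\,(2-\frac v{u_x})\ge\la_xd\,(1+\frac{1-d/Y_x}{k-1})$, as claimed.

For $d\le Y_s/2$, part (iv) follows from (iii), even without the factor $1-d/Y_r$. This implies (iv) for $d\ge Y_s/2$, since the left side is concave and vanishes at $Y_r$.
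\end{proof}

Next we spell out Harper's theorem for sizes near $|\G_s|$, where $k\le s\le n$ is an integer. We have
\begin{alignat}{2}
|N(\I_{|\G_s|+d})|&=|N(\G_s)|+|\pl\Lc|&\qquad&\text{for }0\le d\le Y_{s+1},\label{plus}\\
|N(\I_{|\G_s|-d})|&=|N(\G_s)|-\tbinom{s-1}{k-2}+|\pl\Lc|&&\text{for }0\le d<Y_s.\label{minus}
\end{alignat}
In \eqref{plus}, $\Lc$ consists of the first $d$ sets of $\binom{[s]}{k-1}$, and the initial segment is $\G_s\cup(\Lc+(s+1))$ if $s<n$, or $\G_s\cup\Lc$ if $s=n$. In \eqref{minus}, $\Lc$ consists of the first $Y_s-d$ sets of $\binom{[s-1]}{k-1}$. The initial segment is then $\Hb\cup\binom{[s-1]}k\cup(\Lc+s)$, with neighbourhood $\binom{[n]}{\ge k}\cup\binom{[s-1]}{k-1}\cup(\pl\Lc+s)$. The theorems of Harper and Lov\'asz, with Lemma \ref{est}(iii) for the last part, now give the following.

\begin{lem}\label{harper}
Let $\F\sub\{0,1\}^n$ have size $|\G_s|+d$, and let $b=|N(\F)|-|N(\G_s)|$.
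\begin{enumerate}[(i)]
\item If $0\le d\le Y_{s+1}$ then $b\ge f_{k-1}(d)$.
\item If $-Y_s<d\le0$ then $b\ge f_{k-1}(Y_s+d)-f_{k-1}(Y_s)$.
\item If $-Y_s<d\le Y_s$ then $b\ge\la_sd+|d|(1-|d|/Y_s)/u_s$.\qed
\end{enumerate}
\end{lem}

The last lemma of this section replaces $x$ by an integer.

\begin{lem}\label{round}
Let $\A$ be as in Theorem \ref{main}, and let $\beta=|\pl_v(\A)|-\Lov$. There is an integer $s\in[k,n]$ with $|s-x|<1$ and $Y_x/x^2\le\frac94Y_s/s^2$ such that $e=|\A|-|\G_s|$ satisfies $|e|\le Y_s/2$ and
\[ \Delta:=|N(\A)|-|N(\G_s)|-\la_se\le4\beta. \]
\end{lem}

\begin{proof}
Let $t=\binom xk$. By \eqref{lov} and the hypothesis,
\begin{equation}\label{beta}
0\le u_x\beta\le ck(x-k)Y_x/x^2.
\end{equation}
For any choice of $s$ we have $\Delta=\beta+f_k(t)-f_k(\binom sk)-\la_se$. If $x$ is an integer we take $s=x$.

Otherwise let $p=\lfloor x\rfloor$, $z=t-\binom pk$ and $y=\binom pk-\binom{x-1}k$. These satisfy $y,z>0$ and $y+z=Y_x$. By Lemma \ref{harper}(i) and Lemma \ref{est}(ii),(iii),
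\[ \tbinom x{k-1}+\beta\ge f_k(t-z)+f_{k-1}(z)\ge\tbinom x{k-1}+\tfrac{yz}{u_xY_x}. \]
Thus $\min(y,z)\le2u_x\beta\le2c\frac{x-k}xY_x$.

Suppose first that $z$ is the minimum, and take $s=p$, so that $e=z$. As $Y_x=kt/x\le Y_s+z$, we have $Y_x\le2Y_s$ and $e\le4cY_s$. Concavity and Lemma \ref{est}(i) give $\Delta\le\beta$.

Now suppose that $y$ is the minimum. Take $s=p+1\ge3$, so that $Y_x\le Y_s$ and $x\ge2s/3$. Write $D=-e$, and drop the subscript $s$ from $Y_s,u_s,\la_s$. By concavity and Lemma \ref{est}(i),
\[ D=y+f_k\big(\tbinom pk\big)-f_k\big(\tbinom{x-1}k\big)\le(1+\la_{x-1})y=\tfrac{x-1}{x-k}\,y\le Y/4
\qquad\text{and}\qquad\Delta-\beta\le\tfrac{\la D}{2u+1}. \]
To bound $\Delta$ from below, let $\Lc$ be as in \eqref{minus} with $d=D$, and let $K=\binom{s-1}{k-2}-|\pl\Lc|$. Take the complements in $[s-1]$ of the $(k-2)$-sets outside $\pl\Lc$. They form a family of $K$ sets of size $u$, whose shadow consists of complements of $(k-1)$-sets outside $\Lc$. So $D\ge f_u(K)$. Lemma \ref{est}(iii), with $(u+1,s)$ in place of $(k,x)$, now gives
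\[ D\ge\tfrac K{k-1}\big(u+1-\tfrac K{\la Y}\big). \]
As $K\le\la Y$, this implies $K\le\la D\le\la Y/4$, and hence $K\le\frac{(k-1)D}{u+3/4}$. By Harper's theorem, $\Delta\ge\la D-K\ge\frac{3\la D}{4u+3}$. Since $u\ge2$, comparing our two bounds gives $\Delta-\beta\le\frac34\Delta$.
\end{proof}

\section{Proof of stability}

Until the final subsection we fix $n,k,s,e,\eps$ and $Y,u,\la$ as in Theorem \ref{linear}. We call a family \emph{admissible} if it satisfies \eqref{adm}, and we assume that one exists. We always have $\eps<Y/16$. When $s<n$ we also use the notation
\[ r=n-1,\qquad T=Y_r\ge Y,\qquad\la'=\la_r\le\la,\qquad\alpha=\la-\la'+\tfrac1{2u},\qquad\rho=\tfrac{\eps s}{k-1}, \]
and in this case the hypothesis on $\eps$ gives
\begin{equation}\label{small}
\eps\le\rho\le\tfrac{uY}{50s}\le\tfrac Y{50}.
\end{equation}
We first prove local stability, then treat upsets, and then treat arbitrary families.

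\subsection{Local stability}

Since $N(\A\cup\G)=N(\A)\cup N(\G)$ and $N(\A\cap\G)\sub N(\A)\cap N(\G)$, any two families satisfy
\begin{equation}\label{submod}
|N(\A)|+|N(\G)|\ge|N(\A\cup\G)|+|N(\A\cap\G)|.
\end{equation}
This lets us improve a rough approximation to an accurate one.

\begin{lem}\label{local}
We have $|e|\le2\eps$. If $\A$ is admissible, $\G$ is a generalised Hamming ball of size $|\G_s|$, and $|\G\sm\A|<Y-4\eps$, then $|\A\triangle\G|\le2\eps$.
\end{lem}

\begin{proof}
Let $\phi(d)=d(1-d/Y)$, which is at least $\frac12\min(d,Y-d)$ on $[0,Y]$. Lemma \ref{harper}(iii), applied to an admissible family, gives $\phi(|e|)\le\eps$. So $|e|\le2\eps$.

It follows that $D=|\G\sm\A|$ and $E=|\A\sm\G|=D+e$ are both less than $Y-2\eps$. Apply Lemma \ref{harper}(iii) to both terms on the right of \eqref{submod}. As $|N(\G)|=|N(\G_s)|$, we obtain $\phi(D)+\phi(E)\le\eps$. This forces $D,E\le Y/2$, and then $D+E\le2\eps$.
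\end{proof}

We also need a version for the inner ball $\Hb$, which tolerates a larger initial error.

\begin{lem}\label{core}
If $s<n$, $\A$ is admissible and $|\Hb\sm\A|\le\binom{n-3}{k-1}+2\eps$, then $|\Hb\sm\A|\le Y/8$.
\end{lem}

\begin{proof}
Let $D=|\Hb\sm\A|$ and $d=|\A\cup\Hb|-|\G_s|=D+e$. We may assume $d>0$, as otherwise $D\le2\eps$. We have $T-\binom{n-3}{k-1}=\frac{k-1}{n-2}T=\binom{n-3}{k-2}\ge\binom{s-2}{k-2}\ge8\eps$, so
\begin{equation}\label{room}
\max(D,d)\le\big(1-\tfrac{k-1}{2(n-2)}\big)T.
\end{equation}
Apply Lemma \ref{harper}(ii) with $(k+1,n)$ in place of $(k,s)$, and then Lemma \ref{est}(ii) with $x=r$. This gives $|N(\A\cap\Hb)|\ge|N(\Hb)|-\la'D$. By \eqref{submod} and \eqref{adm},
\begin{equation}\label{cost}
|N(\A\cup\Hb)|-|N(\G_s)|-\la'd\le(\la-\la')e+\eps/u\le2\alpha\eps.
\end{equation}

Let $d^*=\min(d,Y_{s+1})$. We claim that the left side of \eqref{cost} is at least $f_{k-1}(d^*)-\la'd^*$. If $d=d^*$, this is Lemma \ref{harper}(i). Otherwise $r\ge s+2$, and $t=\binom sk+d$ lies between $\binom{s+1}k$ and $\binom rk$. The function $f_k(t)-\la't$ is concave, and it changes by $(\la_j-\la')Y_j\ge0$ from $\binom{j-1}k$ to $\binom jk$ for $k<j\le r$. So on this interval it is smallest at $\binom{s+1}k$. The claim now follows from \eqref{lov}, since $f_k(\binom{s+1}k)-f_k(\binom sk)=f_{k-1}(Y_{s+1})$.

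Lemma \ref{est}(iv) therefore gives $\min(d^*,Y/2)(1-d^*/T)\le2\eps$. Here $1-d^*/T\ge\frac{k-1}{2s}$. For $r\le s+1$ this holds by \eqref{room}, and for $r\ge s+2$ it holds because $1-Y_{s+1}/Y_{s+2}=\frac{k-1}{s+1}$. Thus $\min(d^*,Y/2)\le4\rho<Y/2$. It follows that $d=d^*\le4\rho$, and $D\le6\rho\le Y/8$.
\end{proof}

Rough approximations will often come from the following observation. Let $\sigma$ be an automorphism of a cube with $\sigma^2=1$. Call $\A$ and $\A'$ \emph{$\sigma$-equivalent} if $|\A\cap\X|=|\A'\cap\X|$ for every $\sigma$-invariant family $\X$. Taking $\X=\F\cap\sigma\F$ and $\X=\F\cup\sigma\F$ shows that $|\F\sm\A|+|\sigma\F\sm\A|=|\F\sm\A'|+|\sigma\F\sm\A'|$ for every $\F$. Hence
\begin{equation}\label{half}
\min\big(|\F\sm\A|,\,|\sigma\F\sm\A|\big)\le|\F\sm\A'|+\tfrac12|\F\sm\sigma\F|.
\end{equation}

\subsection{Upsets}

For $W\sub[n]$, the \emph{$W$-fibres} of $\A$ are the families $\A_B=\{A\sub W:A\cup B\in\A\}$ with $B\sub[n]\sm W$. The simplicial order on $Q_n$ induces the simplicial order on each fibre. Let $C_W(\A)$ be obtained by replacing each $W$-fibre by the initial segment of the same size. Let $\K$ be the first half of the simplicial order on the subsets of $W$. It consists of the sets of size greater than $|W|/2$, together with the sets of size $|W|/2$ that avoid $\max W$. Let $V$ be the last member of $\K$, and let $U=W\sm V$.

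\begin{lem}\label{compress}
Let $\A$ be an upset, let $W$ be a minimal set such that $\A'=C_W(\A)$ differs from $\A$, and define $\K,U,V$ as above. Then $|W|\ge2$, the family $\A'$ is an upset, and $|N(\A')|\le|N(\A)|$. Every fibre that changes has $\A'_B=\K$ and $\A_B=(\K\sm\{V\})\cup\{U\}$.
\end{lem}

\begin{proof}
An upset is unchanged by $C_W$ when $|W|\le1$. Initial segments are nested upsets, so $\A'$ is an upset. The fibre $N(\A)_B$ is the union of $N(\A_B)$ and the fibres $\A_{B'}$ with $|B\triangle B'|=1$. For $\A'$ these families are initial segments, so their union is the largest of them. Harper's theorem then gives $|N(\A')_B|\le|N(\A)_B|$.

Consider a fibre that changes, and any sets $P<R$ with $P\notin\A_B$ and $R\in\A_B$. If $P$ and $R$ agreed at some $i\in W$, they would lie in a common $(W-i)$-fibre, contrary to minimality. So every such pair is complementary in $W$. No set lies strictly between $P$ and $R$, as it would form another such pair with one of them. Complementation reverses the order, so $P$ and $R$ are the two middle elements $V$ and $U$. Since this is the only pair out of order, $\A_B$ is as stated.
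\end{proof}

\begin{lem}\label{upsets}
Every admissible upset $\A$ satisfies $|\A\triangle\G_S|\le2\eps$ for some $S\in\binom{[n]}s$.
\end{lem}

\begin{proof}
We use induction on the sum of the positions of the members of $\A$ in the simplicial order. If $\A$ is an initial segment then $|\A\triangle\G_s|=|e|\le2\eps$. Otherwise take $W$ and $\A'$ as in Lemma \ref{compress}. By induction, $|\A'\triangle\G|\le2\eps$ for some $\G=\G_S$.

If $|W|=2$ then $\A$ and $\A'$ are $\sigma$-equivalent, where $\sigma$ transposes the two elements of $W$. As $|\G\sm\sigma\G|\le Y$, inequality \eqref{half} and Lemma \ref{local} show that $\A$ is within distance $2\eps$ of $\G_S$ or $\G_{\sigma S}$.

Now let $|W|\ge3$. Then $|V|\ge2$, $|U|\ge1$ and $|V|-|U|\in\{0,1\}$, and $\K$ contains a second set $V'$ of size $|V|$. In passing from $\A'$ back to $\A$, each changed fibre loses the single set $B\cup V$. At most $2\eps$ changed fibres have $\G_B\ne\K$, as each of these meets $\A'\triangle\G$. For the remaining ones, $B\cup V$ and $B\cup V'$ belong to $\G$ while $B\cup U$ does not. There are two possibilities.
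\begin{itemize}
\item If $|B\cup V|=k$ then $B\cup V\cup V'\sub S$. So $B\cup V$ is a $k$-subset of $S$ that contains two fixed elements of $S$ and avoids a third. There are at most $\binom{s-3}{k-2}\le Y/2$ such sets.
\item Otherwise $B\cup V\in\Hb\sm\A$. Then $B\cup U$ has size at least $k$ and is not in $\G$, so $s<n$.
\end{itemize}
If $s=n$ we conclude that $|\G\sm\A|\le4\eps+Y/2<Y-4\eps$.

If $s<n$, note that a changed fibre affects $|\Hb\sm\A|$ only when $|B\cup V|=k+1$. At most $\binom{n-3}{k-1}$ sets of this size contain $V$ and avoid $U$, so Lemma \ref{core} applies. Hence $|\G\sm\A|\le4\eps+Y/2+Y/8<Y-4\eps$. In both cases Lemma \ref{local} completes the proof.
\end{proof}

\subsection{Parity classes and reflections}

We now move to $Q_{n+1}$. Write $\Gamma\A$ for the set of vertices adjacent to some member of $\A$. The map $\pi(A)=A-(n+1)$ is a bijection from each parity class of $Q_{n+1}$ to $Q_n$. Two sets of opposite parity are adjacent exactly when their images are equal or adjacent. Therefore
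\[ |\Gamma\A|=|N(\pi\A)| \]
for any family $\A$ within one parity class, and our earlier results transfer to such families. We work in the class of sets whose size is congruent to $k$ modulo $2$, and call $\A$ admissible if $\pi\A$ is.

Let $\hat\Hb$ consist of the sets of size $k+2,k+4,\dots$, and for $S\in\binom{[n+1]}s$ let $\hat\G_S=\hat\Hb\cup\binom Sk$. Up to a permutation of $[n]$, the projection $\pi\hat\G_S$ is the first family in \eqref{balls} if $n+1\notin S$, and the second if $n+1\in S$. By a \emph{symmetry} we mean a permutation of $[n+1]$ followed by a translation $A\mapsto A\triangle C$ with $|C|$ even. Symmetries form a group and preserve admissibility. A \emph{lifted ball} is an image of some $\hat\G_S$ under a symmetry. Thus all lifted balls are equivalent, and each projects to a generalised Hamming ball of size $|\G_s|$.

Each pair $i\ne j$ gives two symmetries that we call \emph{reflections}. The \emph{swap} sends $A$ to $A\triangle\{i,j\}$ if $A$ contains exactly one of $i$ and $j$. The \emph{flip} does so if $A$ contains both or neither. All other sets are fixed. Conjugating a reflection by a symmetry gives a reflection.

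Denote the four sections of $\A$, according to the intersection with $\{i,j\}$, by $\A_\es,\A_i,\A_j,\A_{ij}$. To \emph{polarise} by the flip, replace $\A_\es$ by $\A_\es\cap\A_{ij}$ and $\A_{ij}$ by $\A_\es\cup\A_{ij}$. This does not increase $|\Gamma\A|$. Indeed, $(\Gamma\A)_i=\Gamma\A_i\cup\A_\es\cup\A_{ij}$ is unchanged, as is $(\Gamma\A)_j$. The other two sections are $\Gamma\A_\es\cup\A_i\cup\A_j$ and $\Gamma\A_{ij}\cup\A_i\cup\A_j$, and their replacements lie in their intersection and their union. To polarise by the swap, replace $\A_j$ by $\A_i\cap\A_j$ and $\A_i$ by $\A_i\cup\A_j$; the same argument applies. In each case the new family is $\sigma$-equivalent to the old one, where $\sigma$ is the reflection.

The next lemma allows us to undo a polarisation.

\begin{lem}\label{reflect}
Let $\sigma$ be a reflection, and let $\A$ be admissible and $\sigma$-equivalent to $\A'$. If $\A'$ is within distance $2\eps$ of a lifted ball, then so is $\A$.
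\end{lem}

\begin{proof}
After applying a symmetry, we may assume that $|\A'\triangle\G|\le2\eps$ with $\G=\hat\G_S$. If $|\G\sm\sigma\G|\le Y$, then we are done by \eqref{half} and Lemma \ref{local}. This covers all swaps, so let $\sigma$ be the flip in $\{i,j\}$.

The family $\G\sm\sigma\G$ consists of the $k$-subsets of $S$ containing $\{i,j\}$, and the $(k+2)$-sets $A\supseteq\{i,j\}$ with $A\sm\{i,j\}\not\sub S$. It is empty if $S\cup\{i,j\}=[n+1]$. Otherwise, if $s=n$, it has size $\binom{n-2}{k-2}+\binom{n-2}{k-1}=Y$. So we may assume that $s<n$ and fix $l\notin S\cup\{i,j\}$.

\medskip
\noindent\emph{The section containing $l$.}
For a family $\F$, let $\F^0=\{A\in\F:l\notin A\}$ and $\F^1=\{A-l:l\in A\in\F\}$. These lie in parity classes of an $n$-dimensional cube. Deleting one more coordinate outside $S$ identifies $\G^0$ and $\G^1$ with the families $\G_s$ and $\G_r$ of $Q_{n-1}$, so Lemma \ref{harper} applies to both. We have $|\Gamma\A|\ge|\Gamma\A^0|+|\Gamma\A^1|$. For $\G$ there is equality, as $\G^1\sub\Gamma\G^0$ and $\G^0\sub\Gamma\G^1$. Since $\sigma$ preserves both sections, the numbers $e_0=|\A^0|-|\G^0|$ and $e_1=|\A^1|-|\G^1|$ are at most $2\eps$ in absolute value. Their sum is $e$.

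Let $\F=\G^1+l$, which is the family of sets in $\hat\Hb$ containing $l$. Then $|\F\sm\sigma\F|=\binom{n-2}{k-1}=T$. We are free to replace $\A$ by $\sigma\A$, so by \eqref{half} we may assume that $D_1=|\G^1\sm\A^1|$ is at most $T/2+2\eps$. Then $E_1=|\A^1\sm\G^1|=D_1+e_1$ is at most $3T/4$. Apply Lemma \ref{harper}(iii) to $\A^0$. Apply \eqref{submod} to $\A^1$ and $\G^1$, and bound the union and intersection by Lemma \ref{harper}(i) and (iii). Together these give
\[ \la e+\eps/u\ge|\Gamma\A|-|\Gamma\G|\ge\la e_0+f_{k-1}(E_1)-\la'D_1. \]
Thus $f_{k-1}(E_1)-\la'E_1\le(\la-\la')e_1+\eps/u\le2\alpha\eps$. By Lemma \ref{est}(iv), $\min(E_1,Y/2)\le8\eps$. So $E_1\le8\eps$ and $D_1\le10\eps$.

\medskip
\noindent\emph{The inner ball.}
We have $\Gamma\hat\Hb=\Gamma\F=\G^1\cup(\Gamma\G^1+l)$. By Lemma \ref{harper}(iii), applied to $\A^1\cap\G^1$, all but $(1+\la')D_1$ of these sets lie in $\Gamma\A$. Let $D=|\hat\Hb\sm\A|$. Apply Lemma \ref{harper}(iii) to $\A\cup\hat\Hb$, or to a subfamily of size $|\G|+Y$ if it is larger than that. Since $1+\la=s/u$, we get
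\[ \la\min(e+D,Y)\le|\Gamma(\A\cup\hat\Hb)|-|\Gamma\G|\le\la e+\eps/u+10(1+\la)\eps\le\la(e+11\rho). \]
As $e+11\rho<Y$, it follows that $D\le11\rho$.

\medskip
\noindent\emph{The outer layer.}
The family $\G\cap\sigma\G$ is $\sigma$-invariant, so $\A$ misses at most $2\eps$ of its members. It contains all but at most $\binom{s-2}{k-2}$ sets of $\binom Sk$. If $s>k$ then $Y-\binom{s-2}{k-2}=\frac{s-k}{s-1}Y\ge\frac{uY}{2s}$, so by \eqref{small},
\[ |\G\sm\A|\le11\rho+2\eps+\tbinom{s-2}{k-2}<Y-4\eps, \]
and Lemma \ref{local} applies.

If $s=k$ then $Y=1$, so $D=e=0$ and $\A=\hat\Hb\cup\{A\}$ for a single set $A$. Admissibility gives $|\Gamma\A|\le|\Gamma\G|=|\Gamma\hat\Hb|+k$. A set of size at most $k-2$ has $n+1>k$ neighbours outside $\Gamma\hat\Hb$. So $|A|=k$, and $\A$ is itself a lifted ball.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem \ref{linear}]
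Lift $\A$ to $Q_{n+1}$. Polarise repeatedly by swaps and flips with $i\in[n]$ and $j=n+1$. Each polarisation preserves admissibility, and each one that changes the family increases $\sum_{A\in\A}|\pi(A)|$. So we reach a family fixed by all of them, and its projection is an upset. By Lemma \ref{upsets}, this family is within distance $2\eps$ of a lifted ball. Applying Lemma \ref{reflect} to the polarisations in reverse order shows that the same is true of the original family. Projecting to $Q_n$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\beta$, $s$ and $e$ from Lemma \ref{round}, and let $\eps=4u_s\beta$, so that \eqref{adm} holds. By \eqref{beta},
\[ 4\beta\le\frac{4ckY_x}{x^2}\le\frac{18c(k-1)Y_s}{s^2}\le\frac{(k-1)Y_s}{50s^2}. \]
So Theorem \ref{linear} gives a generalised Hamming ball $\G$ of size $m=|\G_s|$ with $|\A\triangle\G|\le2\eps\le16u_x\beta$. The identity $(k-1)(x-k)Y_x=(x-1)(x-2)\binom{x-3}{k-2}$ and \eqref{beta} give $u_x\beta\le2c\binom{x-3}{k-2}$. Hence $|\A\triangle\G|\le32c\binom{x-3}{k-2}\le\delta\binom{x-3}{k-2}$.

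For the second assertion, note that $D,E\le2\eps<Y_s$. Let $\Lc$ be as in \eqref{plus} with $d=E$; then $\Lc\sub\binom{[s-1]}{k-1}$. The neighbourhood of $\I_{m+E}\sm\I_m$ consists of sets of size at least $k$, the members of $\Lc$, and $|\pl\Lc|$ further sets. Sets of the first two kinds lie in $N(\I_{m-D})$. So \eqref{plus}, Harper's theorem and \eqref{submod} give
\begin{align*}
|N(\J_{m,D,E})|&\le|N(\I_{m-D})|+|N(\I_{m+E})|-|N(\I_m)|\\
&\le|N(\A\cap\G)|+|N(\A\cup\G)|-|N(\G)|\le|N(\A)|.
\end{align*}
Since $|\J_{m,D,E}|=|\A|$, the same inequality holds for the vertex boundaries.
\end{proof}

\section{Concluding remarks}

The parity check coordinate explains why \eqref{balls} contains two families. In $Q_{n+1}$ there is one configuration, and its projection depends on whether the deleted coordinate belongs to $S$.

Keevash and Long also prove a stability theorem for the Kruskal--Katona inequality \cite[Theorem 1.2]{KL}, and give applications to intersecting families and matchings. Our argument does not use these results, and we have not reproved them. Their conjecture on dense families with boundary within a factor $1+\delta/\sqrt n$ of the minimum lies beyond the present method. It allows distances much larger than $Y$, where Lemma \ref{local} gives no information.

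\end{document}
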